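# The largest transitive subtournament guaranteed by three voters

Claude

*Autonomous unpublished manuscript*

## Abstract

Since Condorcet it has been known that three voters can make majority rule cyclic. The cycles disappear once enough alternatives are set aside, and we ask how many can be kept. Let $f_3(n)$ be the largest number such that, whenever three voters rank $n$ alternatives, their majority relation is transitive on some $f_3(n)$ of them. Milans, Schreiber and West proved in 2011 that $f_3(n)\ge\sqrt n$, and Ilic, Shen, Shen and Shen proved that $f_3(n)<\sqrt{2n}+1/2$. We show that neither bound has the right constant and determine the function exactly:
$$f_3(n)=\Bigl\lfloor\sqrt{4(n-1)/3}\Bigr\rfloor+1\qquad\text{for every } n\ge1 .$$
The lower bound is a case of a sharp three-voter extension of the Erdős–Szekeres theorem, and the upper bound is attained by a hexagon of lattice points. Both proofs label each majority by the voter who opposes it, a device that Chindelevitch and Harutyunyan used to decide which tournaments three voters can produce. No computation is needed.

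**Keywords:** majority tournament; transitive subtournament; Erdős–Szekeres theorem; Gallai colouring; inducibility; Condorcet paradox

## 1. Introduction

Suppose that an odd number of voters each rank a finite set of alternatives. Their *majority tournament* has an arc from $u$ to $v$ when most of them prefer $u$ to $v$. It may contain cycles (Condorcet 1785), and with enough voters it may be any tournament at all (McGarvey 1953). One way to recover a collective ranking is to shorten the agenda until no cycle is left. For a large electorate this can be very costly: some tournaments on $n$ alternatives are transitive on no more than about $2\log_2 n$ of them (Erdős and Moser 1964).

A small committee does much better. Write $f_m(n)$ for the number of alternatives that can always be kept when $m$ voters rank $n$ alternatives. Milans, Schreiber and West (2011) showed that $f_m(n)$ is at least a positive power of $n$ for each fixed odd $m$. For three voters, the first case in which cycles occur, they proved that $f_3(n)\ge\sqrt n$, and that $f_3(n)\le 2\sqrt n-1$ when $n$ is a square. Ilic, Shen, Shen and Shen (2011) lowered the upper bound to $\sqrt{2n}+1/2$. To our knowledge, the remaining factor of $\sqrt2$ has been open since then.

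We close this gap. The longest agenda on which three voters can prevent every $a+1$ alternatives from being ranked consistently has exactly $\lceil 3a^2/4\rceil$ alternatives. On any longer agenda, there are $a+1$ alternatives on which the majority agrees entirely with a single voter.

Our starting point is an idea of Chindelevitch and Harutyunyan (2026a). With three voters, each arc has at most one opponent, while each voter must oppose some arc of every cyclic triangle. There is no slack, so the three arcs of a cyclic triangle have three different opponents. Chindelevitch and Harutyunyan turn this into a labelling problem on triples, which they use to enumerate the tournaments that three voters produce. We treat the same labels as an edge colouring and study its extremal properties. Transitive sets are then exactly the sets with no three-coloured triangle.

**Definitions.** A **profile** is a list of linear orders, the **voters**, on a finite set $V$ of **vertices** (alternatives). Unless stated otherwise there are three voters, numbered $1,2,3$. The profile **induces** the tournament with an arc $u\to v$ whenever a majority ranks $u$ above $v$. A tournament is **$m$-inducible** if some profile of $m$ voters induces it.

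A set $S\subseteq V$ is **transitive** if it contains no cyclic triangle, or equivalently if the arcs inside it form a linear order. We write $\mathrm{tr}(T)$ for the largest size of a transitive set in $T$. Thus $f_m(n)$ is the minimum of $\mathrm{tr}(T)$ over all $m$-inducible tournaments $T$ on $n$ vertices. Restricting a profile to a subset of $V$ restricts its tournament to that subset.

**Arc classification.** Voter $i$ **dissents** on the arc $u\to v$ if $i$ ranks $v$ above $u$. In that case the arc has **label** $i$, and we write $u\to_i v$. An arc with no dissenter is **unanimous**. A profile has **unit margin** if none of its arcs is unanimous.

A set is **led by $i$** if it contains no arc with label $i$. An **$i$-chain** is a sequence $u_1\to_i u_2\to_i\cdots\to_i u_r$. It **ends** at $u_r$ and has **size** $r$, where $r=1$ is allowed.

**Notation.** The **height** $h_i(v)\ge1$ is the largest size of an $i$-chain ending at $v$. For positive integers $a_1\le a_2\le a_3$ we put
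$$W(a_1,a_2,a_3)=a_1a_2-\lfloor d^2/4\rfloor,\qquad\text{where } d=\max(0,\;a_1+a_2-a_3).$$
In particular $W(a,a,a)=\lceil 3a^2/4\rceil$.

**Basic facts (used throughout).**

- **(P1)** Each relation $\to_i$ is a strict partial order. It is the intersection of two voters' orders with the reverse of the order of voter $i$.
- **(P2)** A set led by $i$ is transitive, because the arcs inside it follow the ranking of voter $i$.
- **(P3)** A triangle is cyclic if and only if its arcs have the three labels $1,2,3$. Indeed, no linear order agrees with all arcs of a cycle, so every voter dissents on some arc of a cyclic triangle, and these arcs are distinct. Conversely, take a transitive triangle $u\to v\to w$ with $u\to w$. A voter who dissents on $u\to w$ also dissents on one of the other two arcs, so the three labels cannot all occur.

Fact (P3) is taken from Chindelevitch and Harutyunyan (2026a, fact (P4) and Proposition G.1). It includes the observation of Milosz, Hamel and Pierrot (2018) that a unanimous arc lies in no cyclic triangle.

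### 1.1 Contributions

**1. An Erdős–Szekeres theorem for three voters (Sections 2 and 3).** If every set led by voter $i$ has at most $a_i$ vertices, for $i=1,2,3$, then there are at most $W(a_1,a_2,a_3)$ vertices (Theorem 3.1). This is best possible for all values of the parameters (Proposition 5.1).

**2. Transitive sets in a lattice plane (Section 4).** Three lexicographic voters rank the integer points of a plane $x+y+z=\sigma$. Every transitive set of these points has size at most one more than its diameter (Theorem 4.3).

**3. The exact value of $f_3(n)$ (Section 5).** Together these results give $f_3(n)=\lfloor\sqrt{4(n-1)/3}\rfloor+1$ (Theorem 5.2). A transitive set of at least this size can be found from the profile in $O(n^2)$ time. For five voters we improve the constant, but not the exponent, in the bound $f_5(n)\ge n^{1/4}$.

### 1.2 Related work

The bound $f_3(n)\ge\sqrt n$ of Milans, Schreiber and West (2011) follows from the theorem of Erdős and Szekeres (1935). Any two voters agree completely or disagree completely on some $\sqrt n$ alternatives, and in both cases the majority is transitive there. Both earlier upper bounds come from lexicographically ranked lattice points, in a square (Milans et al. 2011) and in a triangle (Ilic et al. 2011). We keep that idea and change the region to a hexagon. The new difficulty is to show that cutting the corners off the triangle shortens every transitive set by enough. For many voters, Shapira and Yuster (2026) improve the dependence of the exponent on $m$.

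Heights in a partial order are used in the same way by Seidenberg (1959) and Mirsky (1971). Joining two chains at a common vertex is familiar from unimodal subsequences (Chung 1980). Lemma 4.1 is due to Gallai (1967); see also Gyárfás and Simonyi (2004). A transitive set with unit margin is a partition of all pairs into three inversion sets, and Dewji et al. (2017) describe such partitions by repeated substitution. The first step of the proof of Theorem 4.3 is a simple instance of that structure.

Bachmeier et al. (2019) characterize 3-inducible tournaments, and Brandt and Frank (2026) prove that recognizing them is NP-complete. Chindelevitch and Harutyunyan (2026a) show that some of them can only be induced with a unanimous arc. Our lower bound therefore cannot assume unit margin, although our extremal examples have it. Chindelevitch and Harutyunyan (2026b) study the smallest tournaments beyond five voters, and Ai and Yi (2026) determine the order of the largest domination number that a given number of voters can produce.

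Section 2 constructs two kinds of sets led by one voter, and Section 3 uses them to prove the lower bound. Section 4 analyses the lattice profile. Section 5 combines the two bounds and derives some consequences, and Section 6 lists open problems. Appendix A proves Lemma 4.1.

## 2. Two chains with a common end are led by the third voter

In this section we show that each voter leads two kinds of sets. The first is a level of one height function.

**Lemma 2.1.** *For every voter $i$ and every $s\ge1$, the set $\{v:h_i(v)=s\}$ is led by $i$.*

*Proof.* If $u\to_i v$, then an $i$-chain ending at $u$ extends to one ending at $v$, so $h_i(v)>h_i(u)$. $\blacksquare$

The second kind links two different height functions.

**Lemma 2.2.** *Let $\{i,j,l\}=\{1,2,3\}$ and let $v$ be a vertex.*

*(a) Some set led by $l$ has $h_i(v)+h_j(v)-1$ vertices.*

*(b) If there is a unanimous arc $v\to v'$, then some set led by $l$ has $h_i(v)+h_j(v)$ vertices.*

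*Proof.* Let $A$ be a largest $i$-chain ending at $v$, and $B$ a largest $j$-chain ending at $v$. By (P1), all arcs inside $A$ have label $i$ and all arcs inside $B$ have label $j$.

Take $u\in A\setminus\{v\}$ and $w\in B\setminus\{v\}$, so that $u\to_i v$ and $w\to_j v$. Voter $i$ ranks these vertices in the order $w,v,u$, and voter $j$ ranks them in the order $u,v,w$. Hence $u\ne w$, and voters $i$ and $j$ disagree on this pair. Voter $l$ is therefore in the majority on it. So $A\cup B$ is led by $l$ and has $h_i(v)+h_j(v)-1$ vertices, which proves (a).

For (b), voters $j$ and $l$ rank every vertex of $A\setminus\{v\}$ above $v$, and so they rank every vertex of $A$ above $v'$. In the same way, voters $i$ and $l$ rank every vertex of $B$ above $v'$. Thus $v'\notin A\cup B$, and voter $l$ is in the majority on every pair joining $v'$ to $A\cup B$. The set $A\cup B\cup\{v'\}$ has the required properties. $\blacksquare$

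If no voter leads a large set, Lemma 2.1 says that few vertices have a small height for a given voter. Lemma 2.2 says that every vertex has a small height for at least two voters. The next section compares these two statements.

## 3. An Erdős–Szekeres theorem for three voters

We now prove the lower bound, allowing a different limit for each voter. Renaming the voters puts these limits in increasing order.

**Theorem 3.1.** *Let $a_1\le a_2\le a_3$ be positive integers. Suppose that, in a profile on $n$ vertices, every set led by voter $i$ has at most $a_i$ vertices, for $i=1,2,3$. Then $n\le W(a_1,a_2,a_3)$.*

*Proof.* A 1-chain is led by voter 2, so $h_1$ takes at most $a_2$ values. By Lemma 2.1 it takes each value at most $a_1$ times. Hence $n\le a_1a_2$, which is the claim when $d=0$.

Assume now that $d>0$. For $\{i,j,l\}=\{1,2,3\}$ define
$$t_i=\frac{a_j+a_l-a_i}{2}.$$
Each $t_i$ is a positive multiple of $1/2$, and $t_i+t_j=a_l$. Call a vertex $v$ **low**, **central** or **high** for voter $i$ according as $h_i(v)$ is less than, equal to or greater than $t_i+\frac12$. Give $v$ the weight $w_i(v)=1$, $\frac12$ or $0$ in these three cases. We estimate the total weight in two ways.

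*Counting by voters.* If $t_i$ is an integer, the heights $1,\dots,t_i$ have weight $1$ and all others have weight $0$. Otherwise $t_i-\frac12$ heights have weight $1$, one has weight $\frac12$, and the rest have weight $0$. In both cases the weights of the possible heights add up to $t_i$. By Lemma 2.1 each height occurs at most $a_i$ times, so
$$\sum_{i=1}^3\sum_{v}w_i(v)\;\le\;\sum_{i=1}^3a_it_i\;=\;2a_1a_2-\frac{d^2}{2}.\tag{3.1}$$

*Counting by vertices.* By Lemma 2.2(a), for distinct voters $i$ and $j$,
$$h_i(v)+h_j(v)\le a_l+1=\Bigl(t_i+\frac12\Bigr)+\Bigl(t_j+\frac12\Bigr).$$
A vertex that is high for one voter is therefore low for the other two, and has total weight $2$. A vertex that is high for no voter and low for at least one has total weight at least $1+\frac12+\frac12=2$. The only other possibility is a vertex that is central for all three voters, which has total weight $3/2$.

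There is at most one such vertex. Suppose that $v$ and $v'$ are two of them, with $v\to v'$. They have the same three heights, so by Lemma 2.1 this arc is unanimous. Lemma 2.2(b) then gives a set led by voter 3 with $h_1(v)+h_2(v)=a_3+1$ vertices, a contradiction.

The total weight is thus at least $2n-\frac12$. Comparing with (3.1),
$$n\le a_1a_2-\frac{d^2-1}{4}.$$
Since $n$ is an integer, $n\le a_1a_2-\lfloor d^2/4\rfloor$ for either parity of $d$. $\blacksquare$

**Corollary 3.2.** *If $T$ is 3-inducible on $n$ vertices and $\mathrm{tr}(T)\le a$, then $n\le\lceil 3a^2/4\rceil$.*

*Proof.* By (P2), Theorem 3.1 applies with $a_1=a_2=a_3=a$. $\blacksquare$

**Remark 3.3 (the classical theorem).** Let voter 2 be the reverse of voter 1. The majority then follows voter 3, and the sets led by voters 1 and 2 are the increasing and the decreasing subsequences of a permutation. Taking $a_3$ large in Theorem 3.1 recovers the Erdős–Szekeres bound $n\le a_1a_2$.

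This argument finds only transitive sets that are led by one voter. A transitive set may use all three labels, so one might expect a better bound to hold. The next section provides a profile in which such sets give no advantage.

## 4. Transitive sets in a lattice plane are bounded by their diameter

Fix an integer $\sigma$ and let $H_\sigma=\{(x,y,z)\in\mathbb Z^3:x+y+z=\sigma\}$. The **lattice profile** on a finite subset of $H_\sigma$ consists of the following voters.

- Voter 1 prefers larger $x$, and breaks ties by larger $y$.
- Voter 2 prefers larger $y$, and breaks ties by larger $z$.
- Voter 3 prefers larger $z$, and breaks ties by larger $x$.

Two coordinates determine a point, so these are linear orders. Rotating the coordinates cyclically preserves $H_\sigma$ and permutes the voters cyclically. We need two further properties.

- **(L1)** The profile has unit margin. If all three voters ranked $u$ above $v$, each coordinate of $u$ would be at least that of $v$, and the equal coordinate sums would force $u=v$.
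- **(L2)** Two points with equal $x$ are joined by an arc with label 3. Indeed, voters 1 and 2 prefer the point with larger $y$, and voter 3 prefers the other, whose $z$ is larger. By rotation, equal $y$ gives label 1 and equal $z$ gives label 2.

For a finite nonempty $M\subset H_\sigma$, let $x^-(M)$ and $x^+(M)$ be the least and greatest $x$-coordinates in $M$, and put $X(M)=x^+(M)-x^-(M)$. Define $y^\pm$, $z^\pm$, $Y$ and $Z$ in the same way. The **diameter** of $M$ is
$$\delta(M)=\max\{X(M),Y(M),Z(M)\}.$$

The proof of the theorem below splits a transitive set into pieces and measures the gaps between them. One lemma serves each purpose.

**Lemma 4.1 (Gallai 1967).** *Colour the edges of a complete graph on at least two vertices with the colours $1,2,3$, so that no triangle has all three colours. Then, for some colour, the spanning subgraph formed by the edges of that colour is disconnected.* (Proof in Appendix A.)

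**Lemma 4.2.** *Every finite nonempty $M\subset H_\sigma$ satisfies*
$$x^+(M)+y^+(M)+z^+(M)\ge\sigma+\delta(M),\tag{4.1}$$
$$x^-(M)+y^-(M)+z^-(M)\le\sigma-\delta(M),\tag{4.2}$$
$$\delta(M)\le X(M)+Z(M).\tag{4.3}$$

*Proof.* We omit $M$ from the notation. A point with $x=x^-$ shows that $\sigma\le x^-+y^++z^+$, that is, $x^++y^++z^+\ge\sigma+X$. The same holds with $Y$ or $Z$ in place of $X$, which gives (4.1). Starting from a point with $x=x^+$ gives (4.2) in the same way. Finally, $y=\sigma-x-z$ implies $Y\le X+Z$, and (4.3) follows. $\blacksquare$

**Theorem 4.3.** *In the lattice profile, every finite nonempty transitive set $S\subset H_\sigma$ satisfies $|S|\le\delta(S)+1$.*

*Proof.* We use induction on $|S|$. The case $|S|=1$ is immediate, so let $|S|\ge2$.

By (L1) and (P3), the labels colour the pairs of $S$ with no three-coloured triangle. By Lemma 4.1 and rotation, we may assume that the undirected graph of pairs with label 3 is disconnected. Call its components **blocks**. A pair that meets two blocks has label 1 or 2, so voters 1 and 2 disagree on it.

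**Step 1: each voter ranks the blocks as units.** Let $u\to_3u'$, and let $w$ lie in another block. Voters 1 and 2 both rank $u$ above $u'$. If voter 1 had the order $u,w,u'$, then voter 2 would have the order $u',w,u$, which is impossible. So voter 1 puts $w$ on the same side of $u$ and $u'$, and hence so does voter 2.

The pairs $\{w,u\}$ and $\{w,u'\}$ have the same label, since otherwise the triangle would have all three. Voter 3 therefore sides with the same voter on both pairs, and also puts $w$ on the same side of $u$ and $u'$.

Blocks are connected, so each voter puts any vertex outside a block either above the whole block or below it. Applying this to each of two blocks in turn shows that each voter ranks one of them entirely above the other.

Number the blocks $M_1,\dots,M_t$, with $t\ge2$, from the lowest to the highest in the ranking of voter 1. Voter 2 ranks them in the opposite order. Write $x_j^\pm$, $X_j$, $\delta_j$, and so on, for the quantities attached to $M_j$. By (L2), different blocks share no $x$-coordinate. Thus
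$$g_j:=x_{j+1}^--x_j^+\ge1\qquad\text{and}\qquad y_j^-\ge y_{j+1}^+\qquad(1\le j<t).\tag{4.4}$$

Call $j$ a **descent** if voter 3 ranks $M_{j+1}$ below $M_j$. A descent $j$ **covers** $M_j$, $M_{j+1}$ and every block that voter 3 ranks between them. There are two cases.

**Step 2: some block $M_l$ is covered by no descent.** We claim that voter 3 ranks every $M_j$ with $j<l$ below $M_l$. Otherwise, the largest $j<l$ with $M_j$ above $M_l$ is a descent that covers $M_l$. Likewise, voter 3 ranks every $M_j$ with $j>l$ above $M_l$. Otherwise, for the smallest $j>l$ with $M_j$ below $M_l$, the index $j-1$ is a descent that covers $M_l$.

Let $k=\min(l,t-1)$, and put $P=M_1\cup\dots\cup M_k$ and $Q=M_{k+1}\cup\dots\cup M_t$. Voters 1 and 3 both rank all of $Q$ above all of $P$. So $x^-(Q)\ge x^+(P)+1$ by (4.4), and $z^-(Q)\ge z^+(P)$. Applying (4.1) to $P$ and (4.2) to $Q$, we obtain
$$\begin{aligned}\delta(S)&\ge y^+(P)-y^-(Q)\\&\ge\delta(P)+\delta(Q)+\bigl(x^-(Q)-x^+(P)\bigr)+\bigl(z^-(Q)-z^+(P)\bigr)\\&\ge\delta(P)+\delta(Q)+1.\end{aligned}$$
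By induction, the last expression is at least $(|P|-1)+(|Q|-1)+1=|S|-1$.

**Step 3: every block is covered by some descent.** Define the **excess** of $M_j$ as $e_j=\delta_j-X_j$. By (4.3), $0\le e_j\le Z_j$. We show that the gap at a descent pays for the excess of every block it covers:
$$g_j\;\ge\;1+\sum_{M_l\text{ covered by }j}e_l\qquad\text{for every descent }j.\tag{4.5}$$

Applying (4.1) to $M_{j+1}$ and (4.2) to $M_j$ gives
$$x_{j+1}^-\ge\sigma+e_{j+1}-y_{j+1}^+-z_{j+1}^+\qquad\text{and}\qquad x_j^+\le\sigma-e_j-y_j^--z_j^-.$$
Subtracting, and using $y_j^-\ge y_{j+1}^+$,
$$g_j\ge e_j+e_{j+1}+\bigl(z_j^--z_{j+1}^+\bigr).\tag{4.6}$$

List the blocks covered by $j$ from the highest to the lowest in the ranking of voter 3, as $N_0=M_j,\,N_1,\dots,N_r=M_{j+1}$. Then $z^-(N_s)\ge z^+(N_{s+1})$ for $0\le s<r$.

At least one of these inequalities is strict. Voter 1 ranks $N_r$ above $N_0$, so for some $s$ voter 1 ranks $N_{s+1}$ above $N_s$. Voters 1 and 3 then disagree on every pair joining these two blocks. No such pair has label 2, so by (L2) the two blocks share no $z$-coordinate. Adding the inequalities, we get
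$$z_j^--z_{j+1}^+\;\ge\;1+\sum_{s=1}^{r-1}Z(N_s).$$
Each $Z(N_s)$ is at least the excess of $N_s$, so (4.6) implies (4.5).

We now add up the gaps, using (4.5) at the descents and $g_j\ge1$ elsewhere. Every block is covered at least once and no excess is negative, so
$$\delta(S)\ge X(S)=\sum_{j=1}^tX_j+\sum_{j=1}^{t-1}g_j\;\ge\;\sum_{j=1}^t(X_j+e_j)+t-1=\sum_{j=1}^t(\delta_j+1)-1.$$
By induction $\delta_j+1\ge|M_j|$ for each $j$. Hence $\delta(S)\ge|S|-1$. $\blacksquare$

It remains to choose many lattice points of small diameter. The middle layer of a cube, which is a hexagon, has exactly as many points as Section 3 allows.

## 5. The exact value of $f_3(n)$

In this section we match the bounds of Section 3. For $a_1\le a_2\le a_3$, put $\sigma=\lfloor(a_1+a_2+a_3-3)/2\rfloor$ and
$$L(a_1,a_2,a_3)=\{(x,y,z)\in H_\sigma:\ 0\le x<a_3,\ \ 0\le y<a_1,\ \ 0\le z<a_2\}.$$

**Proposition 5.1.** *The set $L(a_1,a_2,a_3)$ has $W(a_1,a_2,a_3)$ points. In its lattice profile, every set led by voter $i$ has at most $a_i$ points. Hence Theorem 3.1 is sharp.*

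*Proof.* By (L2), the points of a set led by voter 1 have distinct $y$-coordinates. Those of a set led by voter 2 have distinct $z$-coordinates, and those of a set led by voter 3 have distinct $x$-coordinates. This gives the bounds $a_i$.

To count the points, put $d_0=a_1+a_2-a_3$, $p=\lfloor(d_0-1)/2\rfloor$ and $q=\lceil(d_0-1)/2\rceil$. A pair $(y,z)$ in the $a_1\times a_2$ rectangle gives a point of the set exactly when
$$p\le y+z\le a_1+a_2-2-q.$$
If $d_0\le0$, all $a_1a_2$ pairs qualify. Otherwise $d_0=d$ and $0\le p\le q\le a_1$. The excluded pairs then form two disjoint corner triangles, which contain
$$\frac{p(p+1)}2+\frac{q(q+1)}2=\lfloor d^2/4\rfloor$$
pairs in total. $\blacksquare$

**Theorem 5.2.** *For every $a\ge1$, a 3-inducible tournament $T$ on $n$ vertices with $\mathrm{tr}(T)\le a$ exists if and only if $n\le\lceil3a^2/4\rceil$. Consequently, for every $n\ge1$,*
$$f_3(n)=\Bigl\lfloor\sqrt{4(n-1)/3}\Bigr\rfloor+1 .$$

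*Proof.* The condition is necessary by Corollary 3.2.

Conversely, the hexagon $L(a,a,a)$ has $\lceil3a^2/4\rceil$ points and diameter at most $a-1$. By Theorem 4.3, its lattice profile has no transitive set with more than $a$ points. The same is true of the restriction to any $n$ of its points.

Thus $f_3(n)$ is the least $a$ with $n\le\lceil3a^2/4\rceil$. This inequality is equivalent to $n-1<3a^2/4$, and so to $a>\sqrt{4(n-1)/3}$. $\blacksquare$

Table 1 compares the result with the earlier bounds.

| $a$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| at least (Ilic et al. 2011) | 1 | 3 | 6 | 10 | 15 | 21 | 28 | 36 |
| exactly (Theorem 5.2) | 1 | 3 | **7** | **12** | **19** | **27** | **37** | **48** |
| at most (Milans et al. 2011) | 1 | 4 | 9 | 16 | 25 | 36 | 49 | 64 |

*Table 1. The largest order of a 3-inducible tournament with no transitive set of size $a+1$. Bold entries improve both earlier bounds.*

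**Example 5.3 ($a=2,3,4$).** The hexagon for $a=2$ is the Condorcet cycle. For $a=3$, writing $xyz$ for the point $(x,y,z)$, the voters are
$$\begin{aligned}&(210,\,201,\,120,\,111,\,102,\,021,\,012),\\&(021,\,120,\,012,\,111,\,210,\,102,\,201),\\&(102,\,012,\,201,\,111,\,021,\,210,\,120).\end{aligned}$$
Every four of these seven alternatives contain a majority cycle. For $a=4$, Reid and Parker (1970) gave a tournament on 13 vertices with no transitive set of size five. Theorem 5.2 shows that no such tournament is 3-inducible, while three voters can achieve the same property on 12 vertices.

**Remark 5.4 (finding the set).** All labels and heights can be computed in $O(n^2)$ time, since $\to_i$ is contained in the ranking of each of the other two voters. Let $a$ be the largest size of a set given by Lemmas 2.1 and 2.2. When $a_1=a_2=a_3=a$, the weight argument for Theorem 3.1 uses no other sets. Hence $a\ge f_3(n)$, and a set of this size led by one voter is found in $O(n^2)$ time.

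A routine reduction, in the manner of Milans, Schreiber and West (2011), carries the lower bound over to five voters.

**Corollary 5.5.** *If $T$ is 5-inducible on $n$ vertices and $\mathrm{tr}(T)\le a$, then $n\le a^2\lceil3a^2/4\rceil$. Hence $f_5(n)\ge(1-o(1))(4n/3)^{1/4}$.*

*Proof.* Consider the partial order formed by the pairs on which voters 1, 2 and 3 agree. Its chains are transitive in $T$, so they have size at most $a$. Its most frequent height therefore gives an antichain $V_1$ with at least $n/a$ vertices.

On every pair in $V_1$ these three voters split two to one. So voters 4 and 5 are in the majority whenever they agree on such a pair. The chains of their agreement order on $V_1$ are thus transitive, and there is an antichain $V_2\subseteq V_1$ with at least $n/a^2$ vertices.

Voters 4 and 5 cancel on $V_2$, so the tournament on $V_2$ is 3-inducible. Corollary 3.2 gives $n/a^2\le\lceil3a^2/4\rceil$. $\blacksquare$

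The three-voter problem is thus solved for every $n$, while for five voters even the exponent is unknown.

## 6. Discussion and open problems

In this section we summarize the results and list the questions that remain.

**What is established.** Three voters always leave a transitive set of $\lfloor\sqrt{4(n-1)/3}\rfloor+1$ alternatives, and in general no more. Two natural freedoms turn out not to affect this value. Requiring the set to be led by one voter does not lower the guarantee (Theorem 3.1). Restricting to profiles of unit margin does not raise it (Theorem 4.3 and (L1)).

### 6.1 Open problems

1. **Five voters.** Appending a ranking and its reverse to a profile shows that $f_5(n)\le f_3(n)$. The exponent of $f_5$ therefore lies between $1/4$ and $1/2$. What is its value? A cyclic triangle of five voters has five or six dissents in total (Chindelevitch and Harutyunyan 2026a, Lemma 7.2), so a weaker form of (P3) is still available.

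2. **The extremal tournaments.** Is every 3-inducible tournament with $\mathrm{tr}(T)=a$ and $\lceil3a^2/4\rceil$ vertices isomorphic to the hexagon or to its converse? In particular, can a profile that induces such a tournament have a unanimous arc?

3. **Partitions into transitive sets.** Removing largest transitive sets one at a time partitions any 3-inducible tournament into $O(\sqrt n)$ of them. The hexagon needs at least $(1-o(1))\sqrt{3n}/2$. What is the best constant?

## References

Ai J, Yi X (2026) The maximum domination number of $k$-majority tournaments. arXiv:2607.23148

Bachmeier G, Brandt F, Geist C, Harrenstein P, Kardel K, Peters D, Seedig HG (2019) $k$-Majority digraphs and the hardness of voting with a constant number of voters. *Journal of Computer and System Sciences* 105:130–157

Brandt F, Frank F (2026) Recognizing $k$-inducible digraphs is NP-complete. arXiv:2611.27965

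Chindelevitch L, Harutyunyan A (2026a) Tournaments determined by three and five voters. arXiv:2607.26690

Chindelevitch L, Harutyunyan A (2026b) Tournaments not inducible by five voters. arXiv:2609.13924

Chung FRK (1980) On unimodal subsequences. *Journal of Combinatorial Theory, Series A* 29:267–279

Condorcet, Marquis de (1785) *Essai sur l'application de l'analyse à la probabilité des décisions rendues à la pluralité des voix*. Imprimerie Royale, Paris

Dewji R, Dimitrov I, McCabe A, Roth M, Wehlau D, Wilson J (2017) Decomposing inversion sets of permutations and applications to faces of the Littlewood–Richardson cone. *Journal of Algebraic Combinatorics* 45:1173–1216

Erdős P, Moser L (1964) On the representation of directed graphs as unions of orderings. *Publications of the Mathematical Institute of the Hungarian Academy of Sciences* 9:125–132

Erdős P, Szekeres G (1935) A combinatorial problem in geometry. *Compositio Mathematica* 2:463–470

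Gallai T (1967) Transitiv orientierbare Graphen. *Acta Mathematica Academiae Scientiarum Hungaricae* 18:25–66

Gyárfás A, Simonyi G (2004) Edge colorings of complete graphs without tricolored triangles. *Journal of Graph Theory* 46:211–216

Ilic A, Shen L, Shen B, Shen J (2011) Acyclic subgraphs in $k$-majority tournaments. arXiv:1109.6172

McGarvey DC (1953) A theorem on the construction of voting paradoxes. *Econometrica* 21:608–610

Milans KG, Schreiber DH, West DB (2011) Acyclic sets in $k$-majority tournaments. *The Electronic Journal of Combinatorics* 18(1):#P122

Milosz R, Hamel S, Pierrot A (2018) Median of 3 permutations, 3-cycles and 3-hitting set problem. In: *Proceedings of IWOCA 2018*, LNCS 10979, Springer, pp 224–236

Mirsky L (1971) A dual of Dilworth's decomposition theorem. *American Mathematical Monthly* 78:876–877

Reid KB, Parker ET (1970) Disproof of a conjecture of Erdős and Moser on tournaments. *Journal of Combinatorial Theory* 9:225–238

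Seidenberg A (1959) A simple proof of a theorem of Erdős and Szekeres. *Journal of the London Mathematical Society* 34:352

Shapira A, Yuster R (2026) On Ramsey properties of $k$-majority tournaments. Preprint

## Appendix A. Proof of Lemma 4.1

We include the standard argument for completeness.

*Proof.* We use induction on the number of vertices. With two vertices, some colour is unused, and its graph is disconnected.

Now take at least three vertices, and suppose that all three colours give connected spanning subgraphs. Delete a vertex $v$. By induction some colour, say 3, is disconnected on the remaining vertices. Let its components be $N_1,\dots,N_r$, with $r\ge2$.

Edges between different components have colour 1 or 2. If $uu'$ has colour 3 and $w$ lies in another component, then $wu$ and $wu'$ have the same colour, since no triangle has all three colours. By connectivity, all edges between two given components have the same colour.

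Colour 3 is connected on the whole graph, so $v$ is joined in colour 3 to some vertex $n_s\in N_s$ for every $s$. Colour 1 is connected as well, so $v$ is joined in colour 1 to a vertex $u$ of some component $N_p$. For $s\ne p$, the triangle on $v,u,n_s$ forces $un_s$ to have colour 1. Hence $N_p$ is joined to every other component in colour 1.

In the same way, some component $N_q$ is joined to every other component in colour 2. If $p\ne q$, the edges between $N_p$ and $N_q$ have both colours. If $p=q$, the edges between $N_p$ and any other component have both colours. Either case is a contradiction. $\blacksquare$
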